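\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title{A SHORT PROOF OF THE PENKOV--ZUCKERMAN THEOREM FOR LOCALLY REDUCTIVE LIE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
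\maketitle

\begin{abstract}
Let $\fg$ be a locally reductive Lie algebra, $\fk_0$ a finite dimensional subalgebra reductive in $\fg$, and $\fk=\fk_0+C_\fg(\fk_0)$. We give a short proof of the finiteness and non-vanishing theorem of Penkov and Zuckerman for cohomologically induced $(\fg,\fk)$-modules. Each $\fk_0$-multiplicity space is computed by one relative cochain complex. The terms of this complex inherit the finiteness properties of the input, and for a $\fk_0$-type in the bottom layer the relevant summand of the complex has a single non-zero term. Several assumptions of the original theorem turn out to be unnecessary. Two hypotheses are missing from its printed statement; we supply them and show by examples that they cannot be omitted.
\end{abstract}

\noindent (2020 MSC): Primary 17B10, Secondary 17B55, 17B65

\section{Introduction}

A Lie algebra $\fg$ is \emph{locally reductive} if it is exhausted by a chain $\fg_1\subset\fg_2\subset\ldots$ of finite dimensional subalgebras, each reductive in the next. The most familiar examples are $s\ell(\infty)$, $so(\infty)$ and $sp(\infty)$. Direct limits of cohomologically induced modules were first considered by A.~Habib, \cite{Ha}. In \cite{PZ3}, I.~Penkov and G.~Zuckerman carried their fundamental series, \cite{PZ1}, \cite{PZ2}, over to locally reductive $\fg$. To a compatible parabolic subalgebra $\fp$ and a module $E$ over its reductive part they attach a $\fg$-module $A(\fp,E)$. Their main result, \cite[Theorem 3.2]{PZ3}, says that $A(\fp,E)$ is integrable over $\fk=\fk_0+C_\fg(\fk_0)$, gives a criterion for finite type, and extracts simple and strict $(\fg,\fk)$-modules from the bottom layer.

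The only proof we know is the original one. For finiteness, it filters $\ind_\fp^\fg E$, applies the Zuckerman functor to the associated graded module, evaluates the result by the algebraic Bott--Borel--Weil theorem of \cite{EW}, and returns to the filtered module. For non-vanishing, it appeals to the bottom layer theorem \cite[Theorem 5.80]{KV}, whose proof has to be re-examined for non-symmetric pairs, and then passes to a direct limit over the $\fg_n$.

The proof given here needs none of these steps. For a simple finite dimensional $\fk_0$-module $V$, the multiplicity space of $V$ in $A(\fp,E)$ is the middle cohomology of the complex
\[
\Hom_{\fm_0}\big(\Lambda^\cdot(\fk_0/\fm_0)\otimes V,\ \ind_\fp^\fg E\big),
\]
where $\fm_0$ is the reductive part of $\fp\cap\fk_0$, and we never have to compute its differential. Integrability and finite type hold already for the cochains. For $V$ in the bottom layer, and after passing to a direct summand of $E$, the lowest weights of $\Lambda^\cdot(\fk_0/\fm_0)\otimes V$ are on the same level as the highest weights of $\ind_\fp^\fg E$, so that only one term of the complex survives. Both observations apply directly to $\fg$. Beyond basic Lie theory we quote only three textbook facts on relative Lie algebra cohomology and the Fernando--Kac theorem; all four are used in \cite{PZ3} as well.

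The ingredients are classical. The description of the Zuckerman functor by relative cohomology goes back to \cite{EW}; for a recent use of the action of the centralizer on multiplicity spaces see \cite{Ki}. Comparison of weights is the usual mechanism behind results on bottom layers and minimal $\fk$-types, \cite[Ch.~6]{V}, \cite[Ch.~V]{KV}, and weight estimates on cochains are familiar from \cite[Ch.~II]{BW}. The closest argument for non-symmetric pairs is \cite[Lemmas 1 and 2]{PZ2}, where the comparison is made after Kostant's theorem and a Blattner-type formula have been applied. From \cite{PZ3} we keep the argument that restriction preserves injectives, the idea of combining Poincar\'e duality with Shapiro's lemma, and the formal deductions at the end of (d), (e) and (f). What we add is the remark that the whole theorem can be read off from the cochains.

As printed, \cite[Theorem 3.2]{PZ3} is not quite correct: part (d) and one equality in part (c) each lack a hypothesis on which the original proof relies. The differences are listed after Theorem \ref{main}, and counterexamples to the printed wording are given in Section \ref{examples}, which is not needed for the proof.

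\section{Preliminaries}

\subsection{Conventions}
The ground field is $\CC$. For a Lie algebra $\fl$ we write $U(\fl)$ for the enveloping algebra, $Z_\fl$ and $Z_{U(\fl)}$ for the two centers, and $C_\fl(\cdot)$ for centralizers. If $\fl'\subset\fl$, then $\ind_{\fl'}^\fl:=U(\fl)\otimes_{U(\fl')}(\cdot)$. An \emph{$\fl$-type} is a simple finite dimensional $\fl$-module. For finite dimensional reductive $\fl$, the $\fl$-type with highest weight $\lambda$ is $V_\fl(\lambda)$, and the \emph{regular integral} characters of $Z_{U(\fl)}$ are precisely the central characters of $\fl$-types. PBW stands for the Poincar\'e--Birkhoff--Witt theorem.

\subsection{$(\fg,\fk)$-modules}
Let $\fl$ be a subalgebra of a locally reductive Lie algebra $\fg$, and let $X$ be an $\fl$-module. The set $\fl[X]$ of elements acting locally finitely on $X$ is a subalgebra of $\fl$. This is the Fernando--Kac theorem, \cite{F}, \cite{K}, applied to the finite dimensional subalgebras of $\fl$. The module $X$ is \emph{integrable} if $\fl[X]=\fl$; by PBW, every finite dimensional subalgebra of $\fl$ then acts locally finitely. A \emph{$(\fg,\fk)$-module} is a $\fg$-module $X$ with $\fk\subset\fg[X]$, and it is \emph{strict} if equality holds.

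An integrable $\fl$-module has \emph{finite type} if its finitely generated submodules have finite length and each simple $\fl$-module occurs in their composition series with bounded multiplicity. Integrability and finite type pass to submodules, to quotients (lift generators) and to finite direct sums.

\begin{lemma}\label{types}
Let $\fl=\fa+\fc$ for two commuting subalgebras $\fa$ and $\fc$, and let $X$ be an $\fl$-module which is a sum of $\fa$-types. Then $X$ is integrable (respectively, of finite type) over $\fl$ if and only if $X_W:=\Hom_\fa(W,X)$ is integrable (respectively, of finite type) over $\fc$ for every $\fa$-type $W$.
\end{lemma}

\begin{proof}
We have $X=\bigoplus_W W\otimes X_W$, with $\fa$ acting on the first factors and $\fc$ on the second. This settles integrability. A finitely generated submodule lies in finitely many summands, and distinct summands share no simple subquotient, so finite type can be tested on each summand. As $U(\fa)$ maps onto $\End W$, the assignment $Y\mapsto W\otimes Y$ is an isomorphism from the lattice of $\fc$-submodules of $X_W$ to that of $\fl$-submodules of $W\otimes X_W$, with inverse $\Hom_\fa(W,\cdot)$. Both directions respect finite generation and isomorphism of subquotients.
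\end{proof}

\subsection{The Zuckerman functor}
Let $\fm_0\subset\fk_0$ be finite dimensional subalgebras reductive in $\fg$. For $\fm_0\subset\fl\subset\fg$, let $\mathcal C(\fl,\fm_0)$ be the category of $\fl$-modules which are sums of $\fm_0$-types. It has enough injectives, and we denote its Ext groups by $\Ext_{\fl,\fm_0}$. If $\fl\supset\fk_0$, the sum $\Gamma X$ of all $\fk_0$-types in an object $X$ is an $\fl$-submodule, and $R^\cdot\Gamma$ is the \emph{Zuckerman functor}.

We use the following standard facts, \cite[Ch.~I]{BW}, \cite[Ch.~II, III]{KV}. Here $\fm_0\subset\fl\subset\fk_0$, and all modules are sums of $\fm_0$-types.
\begin{itemize}
\item[(F1)] $\Ext^\cdot_{\fl,\fm_0}(Y,X)$ is, naturally in $X$, the cohomology of the relative Chevalley--Eilenberg complex $\Hom_{\fm_0}(\Lambda^\cdot(\fl/\fm_0)\otimes Y,X)$.
\item[(F2)] (Shapiro's lemma) $\Ext^i_{\fk_0,\fm_0}(\ind_\fl^{\fk_0}Y,X)\cong\Ext^i_{\fl,\fm_0}(Y,X)$.
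\item[(F3)] (Poincar\'e duality) $\Ext^i_{\fk_0,\fm_0}(V,X)^*\cong\Ext^{d-i}_{\fk_0,\fm_0}(X,V)$ for any $\fk_0$-type $V$, where $d=\dim\fk_0/\fm_0$.
\end{itemize}
For a $\fk_0$-type $V$ we put
\[
C^\cdot(V,X):=\Hom_{\fm_0}\big(\Lambda^\cdot(\fk_0/\fm_0)\otimes V,\,X\big).
\]

\begin{prop}\label{complex}
Let $\fk_0\subset\fl\subset\fg$ and let $X$ be in $\mathcal C(\fl,\fm_0)$. The $\fk_0$-module $R^i\Gamma X$ is a functor of the $\fk_0$-module $X$, and there is a natural isomorphism
\[
\Hom_{\fk_0}(V,R^i\Gamma X)\cong\Ext^i_{\fk_0,\fm_0}(V,X)=H^i\big(C^\cdot(V,X)\big).
\]
If $u\in U(\fl)$ commutes with $\fk_0$, its action on the left hand side is induced by the map $f\mapsto u\circ f$ on cochains.
\end{prop}

\begin{proof}
Restriction to $\fk_0$ has the exact left adjoint $\ind_{\fk_0}^\fl$. Hence an injective resolution $X\to I^\cdot$ in $\mathcal C(\fl,\fm_0)$ is also one in $\mathcal C(\fk_0,\fm_0)$, which gives the first claim. Since $\Gamma I^\cdot$ is semisimple over $\fk_0$,
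\[
\Hom_{\fk_0}(V,H^i(\Gamma I^\cdot))=H^i(\Hom_{\fk_0}(V,I^\cdot))=\Ext^i_{\fk_0,\fm_0}(V,X).
\]
The action of $u$ on $I^\cdot$ is a $\fk_0$-linear chain map extending its action on $X$. So $u$ acts on $\Ext^i_{\fk_0,\fm_0}(V,X)$ by functoriality in $X$, and (F1) applies.
\end{proof}

\section{The Construction}

We recall the setting of \cite{PZ3}. Let $\fg=\cup_n\fg_n$ be locally reductive, let $\fk_0\subset\fg_1$ be reductive in $\fg$, and let $\ft_0$ be a Cartan subalgebra of $\fk_0$. Weights are always taken with respect to $\ft_0$. An element $h_n\in\ft_0$ defines a decomposition $\fg_n=\nb_n\oplus\fm_n\oplus\fn_n$, according to whether the eigenvalues of $h_n$ have negative, zero or positive real part. Put $\fp_n:=\fm_n\oplus\fn_n$. A \emph{$\ft_0$-compatible parabolic subalgebra} is a union $\fp=\cup_n\fp_n$, where the $h_n$ are such that $\fp_{n+1}\cap\fg_n=\fp_n$ and $\fn_{n+1}\cap\fg_n=\fn_n$. In other words, for a weight $\alpha$ of $\fg_n$ the sign of $\re\alpha(h_{n'})$ is the same for all $n'\geq n$. Taking unions, we get $\fg=\nb\oplus\fm\oplus\fn$. Let $\nb_0,\fm_0,\fn_0,\fp_0$ be the intersections of $\nb,\fm,\fn,\fp$ with $\fk_0$, and set
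\[
s:=\dim\fn_0=\tfrac12\dim\fk_0/\fm_0,\qquad \fc:=C_\fg(\fk_0),\qquad \fk:=\fk_0+\fc .
\]
Then $\fc\subset\fm$ and $\fk\cap\fm=\fm_0+\fc$.

Let $E$ be an $(\fm,\fk\cap\fm)$-module, semisimple over $\fm_0$ as the Zuckerman functor requires, and let $\fn$ act on $E$ by zero. As an $\fm$-module, $M=M(\fp,E):=\ind_\fp^\fg E$ is a quotient of $\bigoplus_j\fg^{\otimes j}\otimes E$. Thus $M$ is $\fk\cap\fm$-integrable and lies in $\mathcal C(\fg,\fm_0)$. By PBW, $M_0:=\ind_{\fp_0}^{\fk_0}E$ is a $\fk$-submodule of $M$. Define
\[
A(\fp,E):=R^s\Gamma M,\qquad A(\fp_0,E):=R^s\Gamma M_0 .
\]
As a $\fk_0$-module, $A(\fp_0,F)$ makes sense for any sum $F$ of $\fm_0$-types. By Proposition \ref{complex}, the inclusion $M_0\subset M$ induces a homomorphism of $\fk$-modules $\Psi_E:A(\fp_0,E)\to A(\fp,E)$, the \emph{bottom layer map}. A \emph{bottom layer subquotient} is a quotient of a $\fg$-submodule of $A(\fp,E)$ generated by a subset of $\im\Psi_E$.

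Choose a Borel subalgebra $\fb_0$ of $\fk_0$ with $\ft_0\subset\fb_0\subset\fp_0$. It determines the half-sum $\rho$ of positive roots and the longest Weyl group elements $w_{\fk_0}$, $w_{\fm_0}$. Put
\[
\nu^\vee:=w_{\fk_0}w_{\fm_0}^{-1}(\nu+\rho)-\rho,\qquad
D:=\{\nu\in\ft_0^*\mid\nu^\vee\text{ is dominant integral}\}.
\]
Every $\fk_0$-type is $V_{\fk_0}(\nu^\vee)$ for exactly one $\nu\in D$. Finally, $E''_\nu$ denotes the $\fc$-module $\Hom_{\fm_0}(V_{\fm_0}(\nu),E)$.

\begin{lemma}\label{top}
Let $\nu\in D$, $V=V_{\fk_0}(\nu^\vee)$ and $W:=\Lambda^s\nb_0\otimes V^{\nb_0}$. Then $W\cong V_{\fm_0}(\nu)$. If $F$ is a sum of $\fm_0$-types, $V$ occurs in $A(\fp_0,F)$ if and only if $W$ occurs in $F$.
\end{lemma}

\begin{proof}
By highest weight theory $V=V^{\nb_0}\oplus\fn_0V$, and the space of invariants $V^{\nb_0}$ is the $\fm_0$-type with lowest weight $w_{\fk_0}\nu^\vee$. The line $\Lambda^s\nb_0$ has weight $w_{\fm_0}w_{\fk_0}\rho-\rho$. So $W$ is simple with highest weight $w_{\fm_0}w_{\fk_0}(\nu^\vee+\rho)-\rho=\nu$. Next, Proposition \ref{complex} and (F3), (F2), (F1) give in turn
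\begin{align*}
\Hom_{\fk_0}(V,A(\fp_0,F))^*&\cong\Ext^s_{\fk_0,\fm_0}(\ind_{\fp_0}^{\fk_0}F,V)\\
&\cong\Ext^s_{\fp_0,\fm_0}(F,V)\cong\Hom_{\fm_0}(F,H^s(\fn_0,V)),
\end{align*}
the last step because $\fn_0F=0$. As $\fn_0$ is nilpotent of dimension $s$, we have $H^s(\fn_0,V)=(\Lambda^s\fn_0)^*\otimes V/\fn_0V\cong W$.
\end{proof}

We can now state the theorem. In its tensor products $\fk_0$ acts on the first factor and $\fc$ on the second; the two actions agree on $\fk_0\cap\fc=Z_{\fk_0}$.

\begin{theo}\label{main}\leavevmode
\begin{itemize}
\item[(a)] The $\fg$-module $A(\fp,E)$ is $\fk$-integrable.

\item[(b)] It has finite type over $\fk$ whenever $M(\fp,E)$ has finite type over $\fk\cap\fm$.

\item[(c)] $\Psi_E$ is injective, and $A(\fp_0,E)\cong\bigoplus_{\nu\in D}V_{\fk_0}(\nu^\vee)\otimes E''_\nu$ as a $\fk$-module. Suppose that $\nu\in D$ and $E''_\nu\neq0$. Then a simple bottom layer subquotient exists. If moreover $E=\cup_nE_n$ for a chain of $\fm_n$-modules $E_n$ on which $Z_{\fm_n}$ acts by scalars, and $h_n\in Z_{\fm_n}$ for all $n$, then
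\begin{equation}\label{mult}
\Hom_{\fk_0}(V_{\fk_0}(\nu^\vee),A(\fp,E))=E''_\nu .
\end{equation}
The same equality holds if, instead, $E$ is indecomposable.

\item[(d)] Let $E_N\subset E$ be an $\fm_N$-submodule with $A(\fp_0,E_N)\neq0$, such that $Z_{U(\fg_N)}$ acts on $\ind_{\fp_N}^{\fg_N}E_N$ by a character $\chi$ which is not regular integral. Then there is a simple bottom layer subquotient which is not $\fg$-integrable. It is a strict $(\fg,\fk)$-module if $\fk$ is maximal in $\fg$.

\item[(e)] Let $\fm=C_\fg(\ft_0)$, let $E$ be simple, and let $E''_\nu\ne0$ for some $\nu\in D$. Then $E$ has a single weight $\mu$, this weight lies in $D$, and $A(\fp_0,E)\cong V_{\fk_0}(\mu^\vee)\otimes E''$, where $E''$ is the restriction of $E$ to $\fc$. The map $\Psi_E$ is a $\fk$-isomorphism onto the $V_{\fk_0}(\mu^\vee)$-isotypic component of $A(\fp,E)$.

\item[(f)] In the situation of (e), the simple bottom layer subquotient is unique provided that $\im\Psi_E$ is simple over $\fk$. The latter holds when $\fm\subset\fk$.
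\end{itemize}
\end{theo}

In \cite[Theorem 3.2]{PZ3}, all of (c)--(f) are asserted only for modules $E=\cup_nE_n$ on which each $Z_{\fm_n}$ acts by scalars on $E_n$. In this respect Theorem \ref{main} is more general. It differs in the other direction at two points, and at both the printed statement is false.
\begin{itemize}
\item The condition $h_n\in Z_{\fm_n}$, used only for \eqref{mult}, is not stated in \cite{PZ3}. It is no restriction if $\fk_0$ is semisimple, or algebraic in each $\fg_n$ as in \cite{PZ1}, \cite{PZ2}. Indeed, then $h_n=h'+ih''$ for elements $h',h''\in\ft_0$ with real eigenvalues in $\fg_n$, and $h_n$ may be replaced by $h'$. For the general case see Example 1.
\item Part (d) is printed with the hypothesis $A(\fp,E)\neq0$, whereas its proof in \cite{PZ3} uses $A(\fp_0,E_N)\neq0$, as we do. See Examples 2 and 3.
\end{itemize}

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}

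\smallskip\noindent (a), (b) By Lemma \ref{types} with $\fa=\fm_0$, the $\fc$-module $\Hom_{\fm_0}(W,M)$ is integrable for every $\fm_0$-type $W$, and in case (b) it has finite type. For a $\fk_0$-type $V$, the space $C^s(V,M)$ is a finite direct sum of such modules, and $\Hom_{\fk_0}(V,A(\fp,E))$ is a $\fc$-subquotient of it by Proposition \ref{complex}. Lemma \ref{types} with $\fa=\fk_0$ now gives both claims.

\smallskip
For the other parts we compare weights. Given $\gamma,\delta\in\ft_0^*$, write $\gamma\prec\delta$, $\gamma\sim\delta$ or $\gamma\succ\delta$ if $\re(\gamma-\delta)(h_n)$ is respectively negative, zero or positive for all large $n$. These relations are transitive, invariant under translation, and mutually exclusive. The weights of $\nb$, $\fm$, $\fn$ are respectively $\prec0$, $\sim0$, $\succ0$.

\begin{lemma}\label{one}
Let $\nu,V,W$ be as in Lemma \ref{top}, and suppose that all weights of $E$ are $\sim\nu$. Then $C^i(V,M)=0$ for $i\neq s$, and
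\[
C^s(V,M_0)=C^s(V,M)=\Hom_{\fm_0}(W,E)=E''_\nu .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{one}]
We have decompositions of $\fm_0$-modules
\[
\Lambda^\cdot(\fk_0/\fm_0)=\Lambda^s\nb_0\ \oplus\bigoplus_{(a,b)\neq(s,0)}\Lambda^a\nb_0\otimes\Lambda^b\fn_0,
\qquad V=V^{\nb_0}\oplus\fn_0V .
\]
In each of them the weights of the second summand are $\succ$ those of the first: removing a factor in $\nb_0$ or inserting a factor in $\fn_0$ raises the weight, and $V=U(\fn_0)V^{\nb_0}$. Hence $\Lambda^\cdot(\fk_0/\fm_0)\otimes V=W\oplus W'$, where the weights of $W$ are $\sim\nu$ and those of $W'$ are $\succ\nu$. On the other hand $M=E\oplus\nb U(\nb)E$ by PBW, and the weights of the second summand are $\prec\nu$. A cochain preserves weights, so it kills $W'$ and maps $W$ into $E\subset M_0$. Conversely, any $\fm_0$-map $W\to E$, extended by zero on $W'$, is a cochain of degree $s$.
\end{proof}

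\noindent (c) Since the weights of $\fm$ are $\sim0$, grouping the weight spaces of $E$ by $\sim$-classes decomposes $E$ into a direct sum of $\fm$-submodules. The modules $M_0\subset M$ and their cochain complexes decompose accordingly. Fix $\nu\in D$, put $V=V_{\fk_0}(\nu^\vee)$, and let $E'$ be the summand belonging to the class of $\nu$. The other summands do not contain $V_{\fm_0}(\nu)$, so by Lemma \ref{top} they contribute nothing to $\Hom_{\fk_0}(V,A(\fp_0,E))$. Proposition \ref{complex} and Lemma \ref{one}, applied to $E'$, therefore give $\fc$-module maps
\begin{equation}\label{chain}
\begin{split}
E''_\nu=\Hom_{\fk_0}(V,A(\fp_0,E))&\xrightarrow[\ \cong\ ]{\Psi_E}\Hom_{\fk_0}(V,A(\fp,E'))\\
&\ \ \subset\ \Hom_{\fk_0}(V,A(\fp,E)),
\end{split}
\end{equation}
which send $f\in E''_\nu$ to its cohomology class $[f]$. As $V$ is an arbitrary $\fk_0$-type, the first sentence of (c) follows.

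Now let $E''_\nu\neq0$. Then $\im\Psi_E$ contains a vector $v\neq0$, and the cyclic module $U(\fg)v$ has a simple quotient. By \eqref{chain}, the equality \eqref{mult} holds as soon as $E=E'$. This is clear for indecomposable $E$, since $E'\ne0$. If instead each $h_n$ acts on $E_n$ by a scalar, then any weight $\gamma$ of $E$ occurs together with $\nu$ in $E_n$ for large $n$. Thus $\gamma(h_n)=\nu(h_n)$ for large $n$, and again $E=E'$.

\smallskip\noindent (d) Let $V$ be a $\fk_0$-type of $A(\fp_0,E_N)$. Lemma \ref{top} provides a non-zero $\fm_0$-map $f:W\to E_N$, and by \eqref{chain} its class is an embedding $[f]:V\to\im\Psi_E$. The submodule $U(\fg_N)E_N\subset M$ is a quotient of $\ind_{\fp_N}^{\fg_N}E_N$, so $z\circ f=\chi(z)f$ for $z\in Z_{U(\fg_N)}$. Since $z$ commutes with $\fk_0$, Proposition \ref{complex} shows that $zv=\chi(z)v$ for all $v\in[f](V)$.

Fix such a vector $v\neq0$, and let $\bar v\neq0$ be its image in a simple quotient $X$ of $U(\fg)v$. The $\fg_N$-module $U(\fg_N)\bar v$ has central character $\chi$, so it contains no $\fg_N$-type and is infinite dimensional. Hence $\fg[X]\neq\fg$. The subalgebra $\fg[X]$ contains $\fk$ by (a), and thus equals $\fk$ if $\fk$ is maximal.

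\smallskip\noindent (e) Here $\fm_0=\ft_0$ is central in $\fm$, so the simple module $E$ has a single weight $\mu$. Then $\mu=\nu\in D$ and $E''_\mu=E''$. The remaining claims are (c) for the indecomposable module $E$.

\smallskip\noindent (f) If $\im\Psi_E$ is simple over $\fk$, all its non-zero vectors generate the same $\fg$-module $B$. A proper submodule of $B$ meets $\im\Psi_E$ trivially, so by (e) it does not contain the $\fk_0$-type $V_{\fk_0}(\mu^\vee)$. Neither does the sum of all proper submodules. Hence $B$ has exactly one simple quotient. Finally, if $\fm\subset\fk$, then $\fm=\ft_0+\fc$ with $\ft_0$ acting on $E$ by scalars. So $E''$ is simple over $\fc$, and $\im\Psi_E\cong V_{\fk_0}(\mu^\vee)\otimes E''$ is simple over $\fk$. \qed

\section{The case of rank two: three counterexamples}\label{examples}

The chains below are eventually constant. For infinite dimensional examples, add to $\fg$ a direct summand $s\ell(\infty)$ acting trivially on $E$. Unless stated otherwise, $\fg_n=\fg$, $E_n=E$ and $h_n=h$ for all $n$. By $H$ we denote the standard semisimple element of $s\ell(2)$.

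\medskip\noindent\textbf{Example 1.} \emph{Equality \eqref{mult} can fail if $h_n\notin Z_{\fm_n}$.}
Let $\fg=s\ell(2)\oplus s\ell(2)$, $h=(H,iH)$ and $\fk_0=\CC h$. Then $\fk$ is a Cartan subalgebra, $\fm=\CC H\oplus s\ell(2)$, $s=0$ and $A(\fp,E)=M$. Let $E$ be the direct sum of the trivial $s\ell(2)$-module and the Verma module with highest weight $-2i$, with $Z_\fm$ acting by zero. The eigenvalues of $h$ on $E$ are $0$ and $2-2ij$ for $j=0,1,\ldots$, each with multiplicity one. As $h$ acts on the line $\nb$ by $-2$, its kernel in $M$ has dimension $2$, while $\dim E''_0=1$.

\medskip\noindent\textbf{Example 2.} \emph{In (d) it is not enough to assume $A(\fp,E)\neq0$.}
Let $\fk_0$ be the diagonal in $\fg=s\ell(2)\oplus s\ell(2)$, let $h=(H,H)$, and let $E$ be the line on which $(H,0)$ and $(0,H)$ both act by $-\frac12$. The central character of $M$ is not integral. The weight of $E$ is $-1\notin D$, so $A(\fp_0,E)=0$ and the only bottom layer subquotient is zero. However, $M$ has the weights $-1-2j$ with multiplicities $j+1$. For the two-dimensional $\fk_0$-type $V$, the terms of $C^\cdot(V,M)$ therefore have dimensions $1,3,1$. Thus $H^1(C^\cdot(V,M))\neq0$, and $A(\fp,E)\neq0$.

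\medskip\noindent\textbf{Example 3.} \emph{Nor is it enough to assume $A(\fp_0,E)\neq0$.}
Let $\fg=sp(4)$, with weights written in the usual basis $\varepsilon_1,\varepsilon_2$. Let $\fg_1=\fk_0=\fk$ be the maximal subalgebra $s\ell(2)\oplus s\ell(2)$ with roots $\pm2\varepsilon_1,\pm2\varepsilon_2$, and let $\varepsilon_1(h)=\varepsilon_2(h)=1$, so that $\fm\cong g\ell(2)$. Take for $E$ the simple $\fm$-module with weights $(-1,-3)$, $(-2,-2)$, $(-3,-1)$, and for $E_1$ the first of these weight spaces. The central character of $\ind_{\fp_1}^{\fg_1}E_1$ is singular. The only weight of $E$ in $D$ is $(-2,-2)$, so $\im\Psi_E$ is spanned by a $\fk$-invariant vector $v\ne0$.

The Casimir element $\Omega$ of $\fg$ acts on $M$ by $\|(1,-2)\|^2-\|(2,1)\|^2=0$, hence $\Omega v=0$ by Proposition \ref{complex}. So $U(\fg)v$ is a quotient of $P/\Omega P$, where $P=\ind_\fk^\fg\CC$. Now $\fg/\fk$ is the natural module of $\fk\cong so(4)$, and the invariants in its symmetric algebra are the polynomials in the symbol of $\Omega$. By PBW, $P^\fk=\CC[\Omega]\cdot1$, so the $\fk$-invariants of $P/\Omega P$ are spanned by its generator. As in the proof of (f), $P/\Omega P$ has only one simple quotient, and this is the trivial module. Consequently the only simple bottom layer subquotient is trivial, and it is not strict.

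\end{document}
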